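\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\TT{\mathbb{T}^3}
\def\dv{\mathop{\rm div}}
\def\curl{\mathop{\rm curl}}

\begin{document}
\title{Absence of Gaussian screening in the acceleration statistics
of randomly forced Navier-Stokes turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a lower bound on the tail of the fluid particle
acceleration directly from the three-dimensional Navier-Stokes
equations. The force is Gaussian, with an arbitrarily weak power-law
part in its spectrum. In every stationary state, an acceleration
component exceeds a large value $A$ with probability at least
$\exp(-A^{2/3}\ln^C\!A)$. This excludes, as asymptotic laws, the
Gaussian screening of Aringazin and Mazhitov and the exponential,
Kolmogorov and She-L\'ev\^eque multifractal tails. The proof
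estimates the probability that the flow follows a recently
constructed singular solution. For a special smooth shot-noise force
the exponent drops to $17/48$, below the value $0.4$ of the
experimental fit.
\end{abstract}
\maketitle

In 2001 Beck \cite{Beck} used Tsallis statistics to obtain the
density $P(a)\propto(1+a^2)^{-2}$ for a normalized component of the
acceleration of a fluid particle. Measurements \cite{Crawford} gave
lighter tails, well fitted by a function that behaves at large $|a|$
as
\be\label{tail}
\ln P(a)\sim-{\rm const}\,|a|^{\theta},
\ee
with $\theta\simeq0.4$. Aringazin and Mazhitov \cite{AM} therefore
proposed the screened density
\be\label{screen}
P(a)\propto\frac{\exp(-a^2/a_0^2)}{(1+a^2)^2},
\ee
which has $\theta=2$, and asked for its theoretical foundation. They
later obtained it by adding a constant to the fluctuating inverse
temperature \cite{AM2}.

Subsequent models have heavier tails. Kolmogorov scaling gives
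$\theta=8/9$. The multifractal density of Biferale {\it et al.}
\cite{Biferale} gives $\theta=2(1+h_{\min})/3$, where $h_{\min}$ is
the least scaling exponent of the velocity; the She-L\'ev\^eque value
$h_{\min}=1/9$ yields $20/27$. Log-normal models \cite{Lognormal}
decay more slowly than (\ref{tail}) for every $\theta>0$. All of
these rest on statistical hypotheses, and instanton calculations of
far tails \cite{Instanton} rest on a saddle-point approximation. We
know of no earlier lower bound on the acceleration tail proved from
the three-dimensional equations of motion.

To obtain one, we consider
\be\label{NS}
\partial_tu+(u\cdot\nabla)u=-\nabla p+\Delta u+f,\quad \dv u=0,
\ee
for fields of zero mean on the torus $\TT$ of side $2\pi$. The
viscosity is set to one by the choice of the time unit. Write
$f=\sum_nf_n(t)e_n(x)$, where the $e_n$ are the real orthonormal
solenoidal Fourier modes, with wave vectors $k_n$. The $f_n$ are
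stationary Ornstein-Uhlenbeck processes driven by independent Wiener
processes $\xi_n$,
\be\label{OU}
\begin{gathered}
df_n=-\gamma_nf_n\,dt+\sigma_n\,d\xi_n,\\
\gamma_n\asymp|k_n|^2,\quad \sigma_n\asymp|k_n|^{-1/2-\alpha},\quad
0<\alpha\le1 .
\end{gathered}
\ee
Here $\asymp$ means that the ratio lies between two arbitrary
positive constants. Thus (\ref{OU}) allows the usual large-scale
stirring \cite{EP} of any strength, plus a small-scale part with shell
spectrum $k^{-1-2\alpha}$ and an amplitude as small as one wishes.

A {\it stationary state} is a stationary random pair $(u,f)$,
$t\in\mathbb R$, in which $u$ is almost surely a Leray-Hopf solution,
with the energy inequality valid from almost every initial time. Such
states arise as limits of stationary Galerkin approximations, as in
Ref.~\cite{FG}. We assume neither uniqueness nor smoothness. The
acceleration $a=\partial_tu+(u\cdot\nabla)u$ is locally in $L^{5/4}$.
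For a unit vector $e$, let ${\cal T}(A)$ be the expected fraction of
$\TT\times[0,1]$ on which $a\cdot e>A$. This is the tail sampled by
uniformly distributed tracers.

\medskip
{\bf Theorem 1.} {\it For the force (\ref{OU}) there are $C$ and $A_0$
such that, in every stationary state and for every $e$,}
\be\label{main}
{\cal T}(A)\ge\exp\left(-A^{2/3}\ln^C\!A\right),\qquad A\ge A_0 .
\ee

Hence (\ref{tail}) is impossible for $\theta>2/3$, at any Reynolds
number. This excludes (\ref{screen}), any exponential cutoff, and the
multifractal density for every $h_{\min}>0$.

The proof uses the blowup theorem of OpenAI \cite{OpenAI}, in the form
given by Lei and Ren \cite[Corollary 1.3]{LR}. There is a smooth
solution $(\bar u,\bar p)$ of (\ref{NS}) on $\mathbb R^3\times[0,1)$,
zero near $t=0$ and supported in a fixed compact set of space, with
force $\bar f\in C_c^\infty(\mathbb R^3\times(0,\infty))$, such that
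\be\label{blow}
\begin{gathered}
\sup_{t<1}\|\bar u(t)\|_2^2+\int_0^1\|\nabla\bar u\|_2^2\,dt<\infty,\\
\|\bar u(t)\|_\infty\ge c\,(1-t)^{-(1+\delta)/2}\quad
\mbox{near }t=1.
\end{gathered}
\ee
There $0<\delta<1/200$; we need only $\delta\ge0$. After a parabolic
rescaling about $(0,1)$, all spatial supports lie in the unit ball.
The solution and its rotations can then be placed on $\TT$ and
extended by zero to $t<0$. We replace $\bar f$ by its solenoidal part
of zero mean and absorb the gradient part into $\bar p$, normalized to
zero mean. (For $t<1$ the mean of $\bar f$ already vanishes, because
that of $\bar u$ does.)

\medskip
{\bf Theorem 2.} {\it (a) Let $f$ be the sum of copies of $\bar f$,
rotated independently and uniformly, and translated to the points of a
homogeneous Poisson process in $\TT\times\mathbb R$. For this smooth
force, (\ref{main}) holds with $17/48$ in place of $2/3$.

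(b) Suppose that some solution as above also satisfies
\be\label{extra}
|\bar u(x,t)|\le C\left(|x|+\sqrt{1-t}\,\right)^{-1-\kappa}
\ee
with $\kappa\ge0$. Then for the force (\ref{OU}), (\ref{main}) holds
with $5\kappa(1+\kappa)/(3+\kappa)$ in place of $2/3$.}
\medskip

The idea is to keep the random flow close to $\bar u$ until a large
acceleration appears, and to estimate the probability of this by
Girsanov's theorem. Such a use of controls on the low modes is
familiar from the ergodic theory of two-dimensional flows \cite{EMS}.
Controlling all modes down to the smallest scale of $\bar u$ would
cost too much here. We act at each scale only where and when $\bar u$
is active at that scale.

Below, $A$ is large and $L=\ln A$. The constants $C$, and those
implied by $\lesssim$, do not depend on $A$, on $e$, or on the
stationary state.

\medskip
{\it 1. The reference flow.} Let $\bar a$ be the acceleration of
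$\bar u$. Following a particle gives
$\|\bar u(t)\|_\infty\le\int_0^t\|\bar a\|_\infty dt'$, so $\bar a$ is
unbounded. Let $t_*<1$ be the first time at which
$\|\bar a\|_\infty=4A$. Rotate the solution so that
$\bar a(x_*,t_*)=4Ae$ at some point $x_*$. Put
$\Omega=\TT\times(-\infty,t_*]$ and
\be
N=1+\int_\Omega|\bar u|^5,\qquad D=1+\int_\Omega|\nabla\bar u|^{5/2}.
\ee
For the force (\ref{OU}) we shall prove
\be\label{general}
{\cal T}(A)\ge\exp(-NL^C).
\ee

On $\Omega$ we have $|\bar u|\le4A$. The energy estimate
\[
\frac{d}{dt}\|\bar u\|_{H^n}^2+\|\bar u\|_{H^{n+1}}^2
\lesssim A^2\|\bar u\|_{H^n}^2+1,
\]
interpolation with the bounded $L^2$ norm, and Eq.~(\ref{NS}) show
that each derivative of $\bar u$ is bounded on $\Omega$ by a power of
$A$. The fields $\nabla\bar p$ and $\nabla^2\bar u$ are singular
integrals of $\bar a-\bar f=-\nabla\bar p+\Delta\bar u$. The
logarithmic inequality for singular integrals \cite{BKM} therefore
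gives
\be\label{B}
|\nabla\bar p|+|\nabla^2\bar u|\le B:=CAL .
\ee

\medskip
{\it 2. Bounds on $N$ and $D$.} Fix $t\le t_*$. Since
$-\Delta\bar p=\partial_i\partial_j(\bar u_i\bar u_j)$ and the energy
is bounded, the weak $L^1$ inequality gives
${\rm vol}\{|\bar p|>\lambda\}\lesssim1/\lambda$. Let
$p_0=\max|\bar p|$. By (\ref{B}), $|\bar p|>p_0/2$ on a ball of radius
$p_0/2B$, so $p_0\lesssim B^{3/4}$. The integral of $|x-x_0|^{-1}$ over
a set of volume $v$ is at most $Cv^{2/3}$. Thus, for every $x_0$,
\[
\int\frac{|\bar p|\,dx}{|x-x_0|}
\lesssim\int_0^{p_0}\lambda^{-2/3}d\lambda\lesssim B^{1/4}.
\]

Following an idea of Seregin and \v Sver\'ak \cite{SS}, we use the
identity
\[
\int\bar u_i\bar u_j\partial_i\partial_j\Phi\,dx
=-\int\bar p\,\Delta\Phi\,dx .
\]
Take $\Phi=(r^2+|x-x_0|^2)^{1/2}$ with $r\le1$, cut off smoothly in
$1<|x-x_0|<2$. Its Hessian is bounded in that shell, is positive for
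$|x-x_0|\le1$, and is at least $c/r$ for $|x-x_0|\le r$. Also
$|\Delta\Phi|\lesssim|x-x_0|^{-1}$. It follows that
\[
\frac1r\int_{|x-x_0|<r}|\bar u|^2dx\lesssim B^{1/4}.
\]

The average of $\bar u$ over a ball of radius $r$ is therefore
$O(B^{1/8}/r)$. By (\ref{B}) it differs from the central value by
$O(Br^2)$. Taking $r=B^{-7/24}$, and then interpolating with
(\ref{B}), we find
\be\label{sup}
|\bar u|\lesssim B^{5/12},\qquad|\nabla\bar u|\lesssim B^{17/24}.
\ee

Next we use Hedberg's argument \cite{Hedberg}. The average also
differs from the central value by $O(r{\cal M})$, where ${\cal M}$ is
the maximal function of $|\nabla\bar u|$. If ${\cal M}\ge B^{1/8}$,
choose $r^2=B^{1/8}/{\cal M}$. Otherwise choose $r=1$, where the
average is $O(1)$. In both cases
$|\bar u|^2\lesssim B^{1/8}(1+{\cal M})$. The maximal inequality and
(\ref{blow}) give $\int_\Omega|\bar u|^4\lesssim B^{1/4}$. With
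(\ref{sup}) and (\ref{blow}) we obtain
\be\label{ND}
N\lesssim B^{2/3},\qquad D\lesssim B^{17/48}.
\ee
So (\ref{general}) implies Theorem 1.

Now assume (\ref{extra}) and put $\tau_*=1-t_*$. Integration gives
$N\lesssim\tau_*^{-5\kappa/2}\ln(1/\tau_*)$. By (\ref{blow}), some
particle has speed at least $c\tau_*^{-1/2}$ at time $t_*$. By
(\ref{extra}), its speed at time $1-C\tau_*^{1/(1+\kappa)}$ was at
most half of this, for a large enough $C$. Hence
$A\gtrsim\tau_*^{-(3+\kappa)/(2+2\kappa)}$, and (\ref{general}) implies
Theorem 2(b).

\medskip
{\it 3. A local viscous scale.} We use the parabolic distance
$\max(|x-x'|,|t-t'|^{1/2})$. The measure
$d\mu=(|\bar u|^5+|\bar p|^{5/2})\,dx\,dt$ on $\Omega$ is invariant
under the Navier-Stokes scaling. Its mass is $O(N)$ by the
Calder\'on-Zygmund inequality. Fix small constants $r_0$ and
$\varepsilon_0$. For $z\in\Omega$, let $4\rho(z)$ be the largest
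$r\le r_0$ for which the ball of radius $r$ about $z$ has mass at most
$\varepsilon_0$.

The function $\rho$ is $\frac14$-Lipschitz. The bounds on $\bar u$ and
$\bar p$ in Step 2 give $\rho\gtrsim B^{-5/12}$. If
$\rho(z)\le r<r_0/4$, the ball of radius $8r$ about $z$ has mass above
$\varepsilon_0$. A maximal disjoint family of such balls has $O(N)$
members. Hence, for $r<r_0/4$,
\be\label{cover}
\begin{gathered}
\{\rho\le r\}\mbox{ is covered by}\\
O(N)\mbox{ balls of radius }16r.
\end{gathered}
\ee

We recall the local regularity theorem \cite{CKN}. If
$\int(|u|^3+|p|^{3/2})$ and $\sup|f|$ are small enough in the unit
backward parabolic cylinder, then $|\nabla^nu|\le C_n$ in the cylinder
of radius $1/2$. The constants depend only on $n$ and on bounds for
the spatial derivatives of $f$. By H\"older's inequality, this applies
to $\bar u$ when the cylinder of radius $4\rho(z)$ with top at $z$ is
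rescaled to unit size.

In the rescaled variables, interior estimates for the pressure
equation bound $\nabla^{n+1}\bar p(t)$ in $|x|<1/4$ by
$C_n(1+\|\bar p(t)\|_{L^{5/2}(|x|<1)})$. Thus
$\partial_t\nabla^n\bar u$ is bounded there in $L^{5/2}_tL^\infty_x$.
Write $D_\tau v(x,t)=v(x,t)-v(x,t-\tau)$. In the original variables we
have, for $0<\tau\le\rho^2$,
\be\label{local}
\begin{gathered}
|\nabla^n\bar u|\lesssim\rho^{-1-n},\\
|D_\tau\nabla^n\bar u|\lesssim\rho^{-1-n}(\tau/\rho^2)^{3/5}.
\end{gathered}
\ee
In particular $|\nabla\bar u|^{5/2}\lesssim\rho^{-5}$. Summing
(\ref{cover}) over the $O(L)$ dyadic values of $\rho$ gives
$D\lesssim NL$.

We now fix the parameters
\be
\begin{gathered}
\eta=1/L,\quad s=2+\alpha-\eta,\quad\omega=(1-\eta)/2,\\
\Lambda=L^{6/\alpha},\quad T=NL^2 .
\end{gathered}
\ee
Note that $s-2\ge\alpha/2$, $s-1-2\omega=\alpha$, and $\ln T\lesssim L$.
Let $\|v\|_{(m)}$ be the least $M$ such that, on $\Omega$ and for
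$0<\tau\le\rho^2$,
\be\label{norm}
\begin{aligned}
|\nabla^nv|&\le M\rho^{m-n},&&n=0,1,2,\\
|D_\tau\nabla^nv|&\le M\rho^{m-n-2\omega}\tau^\omega,&&n=0,1 .
\end{aligned}
\ee
These norms increase with $m$. Since $\rho(x,t-\tau)\asymp\rho(x,t)$
for such $\tau$, the product rule gives
$\|vv'\|_{(m+m')}\lesssim\|v\|_{(m)}\|v'\|_{(m')}$. By (\ref{local}),
$\|\bar u\|_{(-1)}\lesssim1$.

\medskip
{\it 4. Two linear estimates.} For a field $\phi$ of zero mean, let
$\phi_i$, $i\ge0$, be its Littlewood-Paley blocks, with
$|k|\asymp2^i$. Let $\|\phi\|_*$ be the least $M$ such that, on
$\Omega$ and for all $i$ and $\tau>0$,
\be\label{star}
|\phi_i|\le M2^{-(\alpha-\eta)i},\quad
|D_\tau\phi_i|\le M2^{(1-\alpha)i}\tau^\omega .
\ee
For $\tau\ge4^{-i}$ the second bound follows from the first, up to a
factor of two. With $\mathbb P$ the solenoidal projection, the first
estimate is
\be\label{lin1}
\|\mathbb P\dv F\|_*\lesssim\|F\|_{(s-1)} .
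\ee

To prove it, suppose that $\varrho(x)>0$ is $\frac14$-Lipschitz,
$0<b\le1$, $|v|\le\varrho^b$ and $|\nabla v|\le\varrho^{b-1}$. Then
$|v(x)-v(y)|\lesssim|x-y|^b$. This follows from the gradient bound if
$|x-y|\le\varrho(x)$, and from the bound on $v$ otherwise.

Let $\|F\|_{(s-1)}=1$. The choice $v=\nabla F$, $\varrho=\rho$ bounds
$\nabla F$ in $C_x^{\alpha-\eta}$. Next, for $n=0,1$,
\[
|D_\tau\nabla^nF|\lesssim\tau^\omega(\rho+\sqrt\tau)^{\alpha-n}.
\]
For $\tau\le\rho^2$ this is (\ref{norm}). For $\tau>\rho^2$, both terms
of the difference are $O(\tau^{(s-1-n)/2})$. The choice
$\varrho=\rho+\sqrt\tau$ then bounds the spatial $\alpha$-H\"older
seminorm of $D_\tau F$ by $C\tau^\omega$. Since $\mathbb P$ is
uniformly bounded on blocks, (\ref{lin1}) follows.

The second estimate concerns a modified heat equation. Let $\phi$ be
solenoidal and zero for $t\le-T-1$, and put
\[
W=\int_0^\infty e^{\tau\Delta}\phi(t-\tau)\,d\tau .
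\]
On block $i$ the heat semigroup decays as $Ce^{-c4^i\tau}$. So
$4^iW_i$ and $\partial_tW_i=\Delta W_i+\phi_i$ obey the bounds
(\ref{star}) with $M\lesssim\|\phi\|_*$.

We split each block in time, using only the past. Choose
$K\in C_c^\infty(0,1)$ with $\int K\,d\tau=1$ and
$\int\tau K\,d\tau=0$, and set
\[
\begin{gathered}
S_jv(t)=\int K(\tau)\,v(t-4^{-j}\tau)\,d\tau,\\
W_{ii}=S_iW_i,\qquad W_{ij}=(S_j-S_{j-1})W_i\quad(j>i).
\end{gathered}
\]
Then $W=\sum_{i\le j}W_{ij}$, and
\be\label{piece}
\begin{gathered}
|\partial_t^m\nabla^nW_{ij}|\lesssim4^{mj}2^{ni}c_{ij}\|\phi\|_*,\\
c_{ij}=2^{(1-\alpha)i-(3-\eta)j}.
\end{gathered}
\ee
For $j=i$ this follows from the bound on $W_i$. For $j>i$, the operator
$S_j-S_{j-1}$ annihilates affine functions of time. The Taylor
remainder of $W_i$ over a time $O(4^{-j})$ is
$O(2^{(1-\alpha)i}4^{-(1+\omega)j}\|\phi\|_*)$, which gives
(\ref{piece}).

The active set at level $j$ is
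\[
E_j=\{z\in\Omega:\ t\ge-T-1,\ \rho(z)\le\Lambda2^{-j}\}.
\]
It is empty for $j>J$, where $2^J\asymp\Lambda B^{5/12}$, so that
$J\lesssim L$. It is covered by $O(T\Lambda^5)$ balls of radius
$2^{-j}$. This follows from (\ref{cover}) if $\Lambda2^{-j}<r_0/4$;
otherwise $2^j\lesssim\Lambda$ and we cover the whole slab.

Enlarge these balls to boxes of size $C2^{-i}$ in space and $C4^{-j}$
in time, and smooth the indicator of their union. This gives
deterministic cutoffs $\chi_{ij}$, equal to one near $E_j$ and zero
for $j>J$, with
\be\label{chi}
\begin{gathered}
|\partial_t^m\nabla^n\chi_{ij}|\lesssim4^{mj}2^{ni},\\
{\rm vol}({\rm supp}\,\chi_{ij})\lesssim T\Lambda^52^{-3i-2j}.
\end{gathered}
\ee
Define the solenoidal fields
\be
\begin{gathered}
V_{ij}=\curl\left[\chi_{ij}\curl(-\Delta)^{-1}W_{ij}\right],\\
V=\sum_{i\le j\le J}V_{ij},\qquad{\cal R}\phi=W-V .
\end{gathered}
\ee
Each $V_{ij}$ obeys (\ref{piece}) and equals $W_{ij}$ near $E_j$.

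Consequently only levels with $2^{-j}<2\rho(z)/\Lambda$ contribute to
${\cal R}\phi$ at $z$, or to its differences with $\tau\le\rho(z)^2$.
We have $\sum_{i\le j}2^{ni}c_{ij}\le(j+1)2^{-(s-n)j}$, and a time
difference adds a factor $O((4^j\tau)^\omega)$. For
$\alpha/2\le b\le3$,
\[
\sum_{2^{-j}<2\rho/\Lambda}(j+1)2^{-bj}
\lesssim L(\rho/\Lambda)^b\le L^{-2}\rho^b .
\]
Taking $b=s-n$ and $b=s-n-2\omega$ gives the second estimate,
\be\label{lin2}
\|{\cal R}\phi\|_{(s)}+\sup|\partial_t{\cal R}\phi|
\lesssim L^{-2}\|\phi\|_* .
\ee
All the operations used are causal. Thus (\ref{lin1}) and (\ref{lin2})
hold with the same constants on $\TT\times(-\infty,t']$ for every
$t'\le t_*$.

\medskip
{\it 5. The control and its probability.} Let $g$ have the law
(\ref{OU}). Let $\zeta(t)$ rise smoothly from 0 at $t=-T-1$ to 1 at
$t=-T$. The Gaussian fields $g_i$, $\nabla g_i$ and $D_\tau g_i$ have
standard deviations $O(2^{-\alpha i})$, $O(2^{(1-\alpha)i})$ and
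$O(2^{(1-\alpha)i}\sqrt\tau)$. By the standard entropy and
concentration bounds \cite{AT}, with probability at least $3/4$,
\[
\begin{gathered}
|g_i|\lesssim2^{-\alpha i}\sqrt{L+i},\\
|D_\tau g_i|\lesssim2^{(1-\alpha)i}\sqrt{\tau\,(L+|\ln\tau|)}
\end{gathered}
\]
on $\TT\times[-T-1,1]$, for all $i$ and all $\tau\le4^{-i}$. Since
$\eta=1/L$, these give $\|\zeta g\|_*\lesssim\sqrt L$. For a force $f$
write
\[
Y_f(t)=\int_{-\infty}^te^{-(t-t')}\|f(t')\|_2^2\,dt' .
\]
The mean of $Y_g$ is finite, so the event
\[
{\cal E}=\{\|\zeta g\|_*\le L,\ Y_g(-T)\le L\}
\]
has probability at least $1/2$.

Suppose that $\|\zeta g\|_*\le L$, and consider the equation
\be\label{fix}
\begin{gathered}
w={\cal R}\phi,\qquad\phi=\zeta g-\mathbb P\dv F,\\
F=\bar u\otimes w+w\otimes\bar u+w\otimes w .
\end{gathered}
\ee
By (\ref{lin1}), (\ref{lin2}) and the product rule, its right side is a
contraction of the unit ball of $\|\cdot\|_{(s)}$, among fields that
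vanish for $t\le-T-1$. The fixed point satisfies
\be\label{w}
\|\phi\|_*\lesssim L,\qquad
\|w\|_{(s)}+\sup|\partial_tw|\lesssim1/L .
\ee
Put $h=-(\partial_t-\Delta)V$. Then $(\partial_t-\Delta)w=\phi+h$. So
on $[-T,t_*]$ the field $u^*=\bar u+w$ is a classical solution of
(\ref{NS}) with the force $g+\bar f+h$.

The cost of a shift of the force is measured by
\[
[h]^2=\int\left(\|\partial_th\|_{H^{\alpha+1/2}}^2
+\|h\|_{H^{\alpha+5/2}}^2\right)dt .
\]
We use (\ref{piece}), (\ref{chi}) and interpolation between integer
Sobolev norms. The contribution of $V_{ij}$ to $[h]$ is at most a
constant times
\[
L\,2^{(\alpha+1/2)i}\,4^{2j}c_{ij}
\left(T\Lambda^52^{-3i-2j}\right)^{1/2}
=L\,2^{\eta j}(T\Lambda^5)^{1/2}.
\]
There are $O(L^2)$ terms, $2^{\eta J}\lesssim1$, and
$[\bar f]\lesssim1$. Hence
\be\label{cost}
[\bar f+h]^2\lesssim T\Lambda^5L^6=NL^{8+30/\alpha}.
\ee

For an arbitrary realization of $g$, run this construction until
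$t_*$, or until the norm $\|\zeta g\|_*$ taken over the past first
exceeds $L$. By causality and the uniqueness of the fixed point, $h$
is adapted to $g$. Up to the stopping time set
\[
y_n=\sigma_n^{-1}(\partial_t+\gamma_n)(\bar f_n+h_n),
\]
where $n$ labels the Fourier modes, and set $y_n=0$ afterwards. By
(\ref{OU}) and (\ref{cost}), always
$\sum_n\int y_n^2dt\le I:=CNL^{8+30/\alpha}$.

Let $f'$ solve (\ref{OU}) with $d\xi_n+y_ndt$ in place of $d\xi_n$, and
let $f'=g$ for $t\le-T-1$. On ${\cal E}$ we have $f'=g+\bar f+h$ up to
time $t_*$. By Girsanov's theorem, $f'$ has the original law
(\ref{OU}) under the measure $Q$ with density
\[
Z=\exp\Big(-\sum_n\int y_n\,d\xi_n-\frac12\sum_n\int y_n^2\,dt\Big).
\]
Since $\langle Z^{-1}\rangle\le e^I$, the Cauchy-Schwarz inequality
gives $1/4\le{\rm Pr}({\cal E})^2\le Q({\cal E})e^I$.

Thus, with probability at least $e^{-I}/4$, the force $f$ has two
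properties on $[-T,t_*]$:

(i) $Y_f\le A^C$;

(ii) it drives a classical solution $u^*=\bar u+w$ with
$|w|+|\nabla w|\lesssim1/L$ and with acceleration $a^*=\bar a+O(1)$.

\noindent
The first follows from the definition of ${\cal E}$ and (\ref{cost}).
The second follows from (\ref{w}), because
$a^*-\bar a=\partial_tw+\dv F$.

\medskip
{\it 6. The stationary flow follows $u^*$.} This step is pathwise. The
energy inequality gives
$\frac{d}{dt}\|u\|_2^2+\|\nabla u\|_2^2\le\|f\|_2^2$. Let the initial
time tend to $-\infty$. By stationarity the initial term tends to zero
in probability, so $\|u(t)\|_2^2\le Y_f(t)$ almost surely.

Assume (i) and (ii), and put $v=u-u^*$. The weak-strong energy
inequality \cite{RRS} reads, in the sense of distributions,
\[
\frac12\frac{d}{dt}\|v\|_2^2+\|\nabla v\|_2^2
\le\|\nabla u^*\|_{5/2}\|v\|_{10/3}^2 .
\]
Using $\|v\|_{10/3}^2\lesssim\|v\|_2^{4/5}\|\nabla v\|_2^{6/5}$ and the
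inequalities of Young and Poincar\'e, we get
\[
\frac{d}{dt}\|v\|_2^2\le
\left(-1+C\|\nabla u^*\|_{5/2}^{5/2}\right)\|v\|_2^2 .
\]
For $t\le0$ we have $u^*=w$, and the bracket is below $-1/2$. Starting
from an admissible time in $[-T,-T+1]$, we obtain on $[0,t_*]$
\be\label{close}
\|v\|_2^2\le A^Ce^{-T/2+CD}\le A^Ce^{-L^2/4},
\ee
because $D\lesssim NL$. This is smaller than every power of $1/A$.

By Step 1, $\bar a\cdot e\ge3A$ at the points of $\Omega$ within a
distance $A^{-C}$ of $(x_*,t_*)$. Take a smooth $\psi\ge0$ of unit
integral supported there, with $\psi$ and its first derivatives
bounded by a power of $A$. We have
\[
\int\psi\,(a-a^*)=-\int\left[v\,\partial_t\psi
+(u\otimes u-u^*\otimes u^*)\nabla\psi\right],
\]
which tends to zero by (\ref{close}). Hence
$\int\psi\,a\cdot e\ge2A$.

By (i) and the energy inequality, $u\in L^{10/3}$ and
$\nabla u\in L^2$ on $\TT\times[-1,t_*]$, with norms at most $A^C$. The
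same bound then holds for $(u\cdot\nabla)u$ in $L^{5/4}$. By maximal
regularity for the heat equation, it holds for $a$ in
$L^{5/4}(\TT\times[0,t_*])$. Let $G$ be the part of this slab where
$a\cdot e>A$. H\"older's inequality gives
\[
A\le\int_G\psi\,a\cdot e
\le\|\psi\|_\infty\|a\|_{5/4}({\rm vol}\,G)^{1/5},
\]
so ${\rm vol}\,G\ge A^{-C}$. Therefore
${\cal T}(A)\gtrsim A^{-C}e^{-I}$. This proves (\ref{general}), and
with it Theorems 1 and 2(b).

For Theorem 2(a), take $T=DL^2$, and let $\bar f$ vanish for
$t\ge t_1$. Require that exactly one Poisson point has its time in
$[-T-t_1,2]$, and that this time lies in $[0,1]$. Require also that its
rotation gives $\bar a\cdot e\ge7A/2$ at the image of $(x_*,t_*)$, and
that the earlier points give $Y_f(-T)\le L$. By independence, this
event has probability at least $e^{-CT}$. After a translation, (i) and
(ii) hold on it with $w=0$. The bound (\ref{close}) and the rest of
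Step 6 are unchanged, so ${\cal T}(A)\gtrsim A^{-C}e^{-CT}$. Now
(\ref{ND}) completes the proof. \hfill$\square$

\medskip
Some remarks on the scope of these results are in order.

The theorems concern the limit $A\to\infty$ at fixed viscosity. We have
no numerical estimate of $A_0$, and it may lie far beyond the measured
range. Equation (\ref{screen}) and the multifractal density may thus
remain useful as fits. What is excluded, for the forces considered, is
their derivation as laws valid for all $a$. We prove no upper bound on
the tail, and we do not expect $2/3$ to be optimal.

Indeed, Theorem 2(b) points to a much smaller exponent. The background
flow of the singular solution satisfies (\ref{extra}) with
$\kappa=2\delta/(1-\delta)<2/199$, by the bounds in Sec.~1.1 of
Ref.~\cite{LR2}. The oscillatory pulses added to it are described in
Sec.~1.3 there as smaller than the background. A pointwise bound on the
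complete solution is not part of the theorem stated there, and we have
not verified it, so (\ref{extra}) remains a hypothesis here. With this
$\kappa$ it gives an exponent below $0.017$. A solution with $\kappa=0$
would give ${\cal T}(A)\ge\exp(-\ln^C\!A)$. That would exclude every
stretched exponential, while leaving room for log-normal and power-law
tails.

The proof needs some forcing at all wave numbers and does not cover a
strictly band-limited Gaussian force. It does extend to smoother
spectra. For $\alpha>1$ in (\ref{OU}), construct the control with
$\alpha=1$. The cost (\ref{cost}) then acquires a factor
$2^{2(\alpha-1)J}$, and (\ref{main}) holds with the exponent
$2/3+5(\alpha-1)/6$. Gaussian screening is therefore excluded for all
$0<\alpha<13/5$, a range that includes forces twice differentiable in
space.

\end{document}
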